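\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Example}{Example}[section]
\newcommand\qed{\hfill$\square$}
\newenvironment{Proof}{\par\noindent\textbf{Proof} }{\qed\par\medskip}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\Rdef{R^{\mathrm{def}}}
\newcommand\Kdef{K^{\mathrm{def}}}
\newcommand\Rva{R^{\mathrm{va}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sing}{Sing}

\title{Derived Completions of Representation Rings and Deformation $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

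\begin{document}
\maketitle

\section{Introduction}

The representation ring $R(G)$ of a profinite group is a discrete ring, but its derived completion $R(G)^{\wedge}$ at the mod $p$ augmentation, in the sense of Carlsson \cite{C1}, can have higher homotopy. For $G=\Z_p$ it is the $p$-adic homology of the circle, which is the space of all unitary characters of $\Z$. Carlsson introduced these completions in order to model the $K$-theory of a field by its Galois group. They are hard to compute directly, and he proposed in \cite{C2} to identify them with something geometric. For a finitely generated group $\Gamma$ the candidate is the deformation representation ring $\Rdef(\Gamma)$, which is built from the spaces of unitary representations of $\Gamma$. Writing $\widehat\Gamma$ for the profinite completion, we have a comparison map
$$ c_\Gamma : R(\widehat\Gamma)^{\wedge}\longrightarrow \Rdef(\Gamma)^{\wedge}. $$
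Lawson \cite{L1} proved that this is an equivalence when $\Gamma$ is nilpotent. (He used the pro-$p$ completion, which for nilpotent groups gives the same answer.) We know of no later extension of his theorem. In this paper we identify $R(\widehat\Gamma)^\wedge$ geometrically for every finitely generated group, and we find the largest subgroup-closed class of groups for which $c_\Gamma$ is an equivalence.

\medskip\noindent Our results hold at every prime $p$, and are as follows.

\begin{itemize}
\item For every finitely generated group $\Gamma$ there is a natural equivalence $R(\widehat\Gamma)^\wedge\simeq\Rva(\Gamma)^\wedge$, where $\Rva(\Gamma)$ is built from the unitary representations with virtually abelian image (Theorems \ref{main} and \ref{geometric}).
\item If $\Gamma$ has no non-abelian free subgroup, then $c_\Gamma$ is an equivalence (Corollary \ref{positive}). This covers all finitely generated amenable groups, and in particular the crystallographic, polycyclic and solvable ones.
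\item If $\Gamma$ has a non-abelian free quotient, then $c_\Gamma$ is not injective on $\pi_1$ (Theorem \ref{negative}). This covers free groups and orientable surface groups of genus at least two.
\item Consequently, {\em the comparison map is an equivalence for all finitely generated subgroups of a group if and only if that group contains no non-abelian free group} (Theorem \ref{dichotomy}). The same holds for deformation $K$-theory.
\item If $G$ is the maximal pro-$p$ Galois group of a field of characteristic different from $p$ containing all $p$-power roots of unity, then $R(G)^\wedge$ is the ordinary $p$-adic completion of an explicit complex of free abelian groups (Example \ref{galois}).
\end{itemize}

\noindent The fourth statement does not classify the individual groups for which $c_\Gamma$ is an equivalence; see Example \ref{sl}. Nor do we treat the descent conjecture for fields itself.

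\medskip\noindent Lawson's proof rests on a theorem of Lubotzky and Magid \cite{LM}, by which irreducible representations of a nilpotent group deform only through tensoring with characters of the whole group. This already fails for the infinite dihedral group, where irreducible representations degenerate to reducible ones. We use instead the characters of all subgroups of finite index at once. The point is that infinitely $p$-divisible characters act trivially on the relevant $\Tor$ groups. This turns the problem into the computation of the Bredon homology of a space with acyclic fixed point sets, and the $\Tor$ groups themselves never have to be computed.

\medskip\noindent Several ingredients have precedents. Ramras \cite{R} studied the representation spaces of crystallographic groups through induction from subgroups of finite index. Carlsson \cite{C3} used characters of open subgroups to prove an Atiyah--Segal theorem with a different, algebro-geometric, target. The polynomial identity in Lemma \ref{trivialaction} is the usual one showing that the representation ring of a subgroup is integral over that of the group.

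\medskip\noindent Section 2 recalls what we need about completions and deformation $K$-theory. Section 3 defines a simplicial ring of ``toral families'', and Section 4 proves that it has the same completion as the representation ring. Section 5 identifies this simplicial ring with $\Rva(\Gamma)$. Section 6 treats free groups, and Section 7 contains examples.

\section{Preliminaries}

\subsection{Derived completion}

Fix a prime $p$. We regard rings and simplicial rings as ring spectra, and all smash products are derived. If $A$ is a commutative $S$-algebra with a homomorphism to $\Fp$, then $A^\wedge$ is the total spectrum of the cosimplicial spectrum
$$ k\longmapsto \underbrace{\Fp\wedge_A\cdots\wedge_A\Fp}_{k+1\text{ factors}} .$$
In our applications the homomorphism to $\Fp$ is the dimension modulo $p$. References to \cite{C1} follow the numbering of the arXiv version.

\begin{Lemma}\label{formal} Let $A\to B\to\Fp$ be homomorphisms of commutative $S$-algebras.
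\begin{enumerate}
\item If $B\wedge_A\Fp\to\Fp$ is an equivalence, then so is $A^\wedge\to B^\wedge$.
\item If $B$ is $(-1)$-connected and $\pi_0B=\Fp$, then $B\to B^\wedge$ is an equivalence.
\end{enumerate}
\end{Lemma}
\begin{Proof} Part (1) is the criterion used in \cite{L1}. For each $B$-module $X$ the map $X\wedge_A\Fp\simeq X\wedge_B(B\wedge_A\Fp)\to X\wedge_B\Fp$ is an equivalence. By induction on $k$ the two cosimplicial spectra are levelwise equivalent. In (2), the fiber $I$ of $B\to\Fp$ is $0$-connected. By \cite[Corollary 6.7]{C1} the fiber of $B\to\mathrm{Tot}^n$ is the $(n+1)$-fold smash power of $I$ over $B$, which is $n$-connected.
\end{Proof}

\subsection{Deformation $K$-theory}

Let $\Gamma$ be a finitely generated group. All representations are finite dimensional and unitary. The space
$$\Rep(\Gamma)=\coprod_{n\ge0}\Hom(\Gamma,U(n))/U(n)$$
is a topological commutative semiring under direct sum and tensor product. Let $\Rdef(\Gamma)$ be the simplicial ring obtained by applying the Grothendieck construction levelwise to the singular complex $\Sing\Rep(\Gamma)$. For simplicial commutative monoids, levelwise group completion is homotopy group completion \cite{Q}. It therefore preserves weak equivalences, and $\Rdef(\Gamma)$ is a model for the ring spectrum of \cite{L1}. Applying the same construction to the subsemiring $\Rep^{\mathrm{va}}(\Gamma)$ of representations with virtually abelian image gives $\Rva(\Gamma)$.

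Deformation $K$-theory $\Kdef(\Gamma)$ is the $K$-theory of the topological category of representations of $\Gamma$. It is a $(-1)$-connected commutative $ku$-algebra \cite{L2}. We put $K(\widehat\Gamma)=\mathrm{hocolim}_N\,\Kdef(\Gamma/N)$, where $N$ runs over the normal subgroups of finite index. We use two results of Lawson.

\begin{Theorem}[\cite{L3}]\label{lawson} Passage to isomorphism classes induces a natural equivalence $\Z\wedge_{ku}\Kdef(\Gamma)\simeq\Rdef(\Gamma)$. If $F$ is free of rank $d$, then $\pi_1\Rdef(F)\cong\Z^d$.
\end{Theorem}

\begin{Corollary}\label{Kversion} The map $K(\widehat\Gamma)^\wedge\to\Kdef(\Gamma)^\wedge$ is an equivalence if and only if $c_\Gamma$ is.
\end{Corollary}
\begin{Proof} Let $K$ be either of the two $ku$-algebras, and let $R=\Z\wedge_{ku}K$, the cofiber of the Bott element $\beta$. Completion preserves cofiber sequences, so $K^\wedge/\beta$ is the completion of $R$ as a $K$-module. Since $\pi_0K=\pi_0R$, this is $R^\wedge$ by \cite[Theorem 6.10]{C1}. Finally, $K^\wedge$ is bounded below \cite[Corollary 6.8]{C1}, and a map of bounded below $ku$-modules is an equivalence exactly when it is one modulo $\beta$.
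\end{Proof}

\section{Definitions}

Let $\Gamma$ be finitely generated. We treat two cases together: either $G=\widehat\Gamma$ and $\Lambda=\Q$, or $G$ is the pro-$p$ completion $\Gamma_p$ and $\Lambda=\Z[1/p]$. A subgroup $H\subseteq\Gamma$ is {\em open} if it is the preimage of an open subgroup $\overline H\subseteq G$. Then $H$ is finitely generated, its index is a unit in $\Lambda$, and $\overline H$ is its profinite or pro-$p$ completion, according to the case.

For a homomorphism $\theta:H\to\R$ we write $e(\theta)$ for the character $\exp(2\pi i\theta)$. If $\theta$ takes values in $\Lambda$, then $e(\theta)$ is a continuous character of $\overline H$. For a tuple $\theta=(\theta_0,\dots,\theta_m)$ and a point $t$ of the standard simplex $\Delta^m$ we put $\theta(t)=\sum t_i\theta_i$.

\begin{Definition} Let $H$ be open, let $\theta\in\Hom(H,\R)^{m+1}$, and let $\sigma$ be a continuous representation of $\overline H$. We denote by $[H,\theta,\sigma]$ the singular simplex
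$$ t\longmapsto \Ind_H^\Gamma\big(e(\theta(t))\otimes\sigma\big) $$
of $\Rep(\Gamma)$. A {\em toral family} is a finite direct sum of such simplices. We write $M_m=M_m(\Gamma)$ for the monoid of toral families over $\Delta^m$, and $A_m=A_m(\Gamma)$ for the subgroup of $\Rdef(\Gamma)_m$ which they generate.
\end{Definition}

\noindent Toral families are preserved by the simplicial operators and by induction from open subgroups. By Mackey's formulas they are also preserved by tensor products and by restriction to open subgroups. We thus have simplicial commutative rings
$$R(G)\subseteq A\subseteq\Rva(\Gamma)\subseteq\Rdef(\Gamma),$$
of which the first is constant.

To describe $A_m$, put
$$E=\varinjlim_N\Hom(N,\R),\qquad D=\varinjlim_N\Hom(N,\Lambda),\qquad W_m=E^{m+1}/D,$$
where $N$ runs over the open normal subgroups and $D$ is embedded diagonally. The transition maps are injective and $D$ is countable. The group $\Gamma$ acts by conjugation, with open stabilizers, and omitting and repeating entries makes $W_\bullet$ a simplicial $\Gamma$-set. Since indices are invertible in $\Lambda$, transfer and averaging give
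\begin{equation}\label{fixed}
E^H=\Hom(H,\R),\qquad D^H=\Hom(H,\Lambda),\qquad W_m^H=(E^H)^{m+1}/D^H
\end{equation}
for every open $H$. Choose a representative $w$ of each $\Gamma$-orbit in $W_m$. Let $\Gamma_w$ be its stabilizer, and use (\ref{fixed}) to choose a lift $\theta_w\in\Hom(\Gamma_w,\R)^{m+1}$ of $w$.

\begin{Proposition}\label{basis} The monoid $M_m$ is the free commutative monoid on the families $[\Gamma_w,\theta_w,\sigma]$ with $\sigma$ irreducible. Each of these takes irreducible values on a dense subset of $\Delta^m$. In particular, the maps $\sigma\mapsto[\Gamma_w,\theta_w,\sigma]$ give an isomorphism of $R(G)$-modules
$$\bigoplus_{w\in\Gamma\backslash W_m}R(\overline{\Gamma}_w)\cong A_m .$$
\end{Proposition}
\begin{Proof} Consider a family $[H,\theta,\sigma]$. After conjugating, we may assume that the class of $\theta$ is one of the chosen $w$. Then $H\subseteq\Gamma_w$, and $\theta=\theta_w|_H+\delta$ with $\delta\in\Hom(H,\Lambda)$. The projection formula gives
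$$[H,\theta,\sigma]=[\Gamma_w,\theta_w,\Ind_H^{\Gamma_w}(e(\delta)\otimes\sigma)],$$
so the stated families generate.

Now take finitely many of them, and let $\Omega\subseteq W_m$ be the union of the orbits involved, a finite set. A non-constant affine map $\Delta^m\to E$ takes values in $D$ only on a countable union of proper affine subspaces. So the evaluation map $W_m\to E/D$ at $t$ is injective on $\Omega$ for a dense set of $t\in\Delta^m$. Fix such a $t$, and an open normal subgroup $N$ which lies in all the $\Gamma_w$ involved and acts trivially in all the $\sigma$.

The restriction of $[\Gamma_w,\theta_w,\sigma](t)$ to $N$ is a sum of eigenspaces for the characters $e(g\theta_w(t))$, $g\in\Gamma/\Gamma_w$. Distinct elements of $\Omega$ give distinct characters, because $\Hom(N,\Z)\subseteq D$. The eigenspace for $e(\theta_w(t))$ is the irreducible $\Gamma_w$-representation $e(\theta_w(t))\otimes\sigma$, and $\Gamma$ permutes the eigenspaces transitively. It follows that the values at $t$ of our families are irreducible and pairwise non-isomorphic. This proves freeness. Linearity over $R(G)$ is again the projection formula.
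\end{Proof}

\section{Main isomorphism theorem}

The purpose of this section is to show that passing from $R(G)$ to $A$ does not change the completion.

\begin{Theorem}\label{main} For every finitely generated group $\Gamma$, and for $G=\widehat\Gamma$ or $G=\Gamma_p$, the map $A\wedge_{R(G)}\Fp\to\Fp$ is an equivalence. Hence $R(G)^\wedge\to A^\wedge$ is an equivalence.
\end{Theorem}

\noindent The decomposition in Proposition \ref{basis} depends on the lifts $\theta_w$, and so is not simplicial. The first lemma removes this dependence after applying $\Tor$.

\begin{Lemma}\label{trivialaction} Let $H$ be open and $\delta\in\Hom(H,\Lambda)$. Then multiplication by $e(\delta)$ induces the identity on $\Tor_*^{R(G)}(R(\overline H),\Fp)$.
\end{Lemma}
\begin{Proof} These groups are modules over the ordinary tensor product $C=R(\overline H)\otimes_{R(G)}\Fp$, so it is enough to show that $e(\delta)=1$ in $C$. Let $n$ be the index of $H$, let $\chi$ be any continuous character of $\overline H$, and put $\rho=\Ind_{\overline H}^G\chi$. Since $\chi$ is a summand of $\rho|_{\overline H}$, the number $\chi(h)$ is an eigenvalue of $\rho(h)$ for each $h\in\overline H$. Therefore
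$$\sum_{i=0}^n(-1)^i\,\lambda^i(\rho)\,\chi^{n-i}=0\quad\text{in }R(\overline H),$$
where $\lambda^i$ is the $i$-th exterior power. In $C$ the element $\lambda^i(\rho)$ becomes $\binom ni$, so $(\chi-1)^n=0$. As $C$ has characteristic $p$, we get $\chi^{q}=1$ for any power $q\ge n$ of $p$. Now take $\chi=e(\delta/q)$.
\end{Proof}

Let $\mathcal O$ be the category of the $\Gamma$-sets $\Gamma/H$ with $H$ open, and let $\mathcal M$ be a covariant functor from $\mathcal O$ to $\Fp$-vector spaces. We extend $\mathcal M$ to all $\Gamma$-sets $X$ with open stabilizers by
$$\mathcal M(X)=\mathop{\mathrm{colim}}_{\Gamma/H\to X}\mathcal M(\Gamma/H)\cong\bigoplus_{x\in\Gamma\backslash X}\mathcal M(\Gamma/\Gamma_x).$$

\begin{Lemma}\label{bredon} The map $\mathcal M(W_\bullet)\to\mathcal M(\Gamma/\Gamma)$ is a weak equivalence.
\end{Lemma}
\begin{Proof} Let $P(X)$ be the contravariant functor $\Gamma/H\mapsto\Fp[X^H]$. It is a sum of representable functors, hence projective, and $\mathcal M(X)=P(X)\otimes_{\mathcal O}\mathcal M$. By (\ref{fixed}), $W_\bullet^H$ is the quotient of the contractible simplicial set $(E^H)^{\bullet+1}$ by a free action of $D^H$. It is thus a $K(D^H,1)$, and it has the mod $p$ homology of a point because $D^H$ is a $\Z[1/p]$-module. So $P(W_\bullet)\to P(\Gamma/\Gamma)$ is a quasi-isomorphism of non-negatively graded complexes of projectives. It is therefore a chain homotopy equivalence, and remains one after tensoring with $\mathcal M$.
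\end{Proof}

\noindent{\bf Proof (of Theorem \ref{main}):} Induction and conjugation make $\Gamma/H\mapsto R(\overline H)$ a covariant functor from $\mathcal O$ to $R(G)$-modules. Put
$$\mathcal M_j(\Gamma/H)=\Tor_j^{R(G)}(R(\overline H),\Fp).$$
Given $w\in W_m^H$, choose a lift $\theta\in(E^H)^{m+1}$. The $R(G)$-linear map $\sigma\mapsto[H,\theta,\sigma]$ induces
$$\phi_{H,w}:\mathcal M_j(\Gamma/H)\longrightarrow\Tor_j^{R(G)}(A_m,\Fp).$$
Any other lift is $\theta+\delta$ with $\delta\in D^H$, and $[H,\theta+\delta,\sigma]=[H,\theta,e(\delta)\otimes\sigma]$. By Lemma \ref{trivialaction}, $\phi_{H,w}$ is independent of the lift. We may therefore compute with compatible lifts, and we find that the $\phi_{H,w}$ commute with induction, conjugation and the simplicial operators. They define a simplicial map
$$\mathcal M_j(W_\bullet)\longrightarrow\Tor_j^{R(G)}(A_\bullet,\Fp),$$
which is an isomorphism in each degree by Proposition \ref{basis}.

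A free resolution of $\Fp$ over $R(G)$ gives a first quadrant spectral sequence
$$E^2_{m,j}=\pi_m\Tor_j^{R(G)}(A_\bullet,\Fp)\Longrightarrow\pi_{m+j}(A\wedge_{R(G)}\Fp).$$
By Lemma \ref{bredon}, $E^2_{m,j}=0$ for $m>0$, and $E^2_{0,j}=\Tor_j^{R(G)}(R(G),\Fp)$. So the only non-zero term is $E^2_{0,0}=\Fp$. This proves the first assertion, and the second follows from Lemma \ref{formal}. \qed

\section{Comparison with the deformation representation ring}

In this section $G=\widehat\Gamma$. We will show that toral families account for the whole homotopy type of $\Rva(\Gamma)$.

\begin{Theorem}\label{geometric} For every finitely generated group $\Gamma$, the inclusion $A\to\Rva(\Gamma)$ is a weak equivalence. Hence $R(\widehat\Gamma)^\wedge\to\Rva(\Gamma)^\wedge$ is an equivalence.
\end{Theorem}

\noindent In the next three lemmas we suppose that $\Gamma$ has a free abelian normal subgroup $L$ with finite quotient $Q$. Then $E=\Hom(L,\R)$. Put $L^*=\Hom(L,\Z)$, let $T=E/L^*$ be the torus of characters of $L$, and let $T_\bullet=E^{\bullet+1}/L^*$ be the simplicial set of affine simplices in $T$. For a subgroup $S\subseteq Q$ let $\Gamma_S$ be its preimage in $\Gamma$, so that $\Hom(\Gamma_S,\R)=E^S$. We write $Q_x$ for the stabilizer of a point or simplex $x$, and $\Gamma_x$ for its preimage.

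We recall Clifford's theorem. Induction gives a bijection from the $Q$-orbits of pairs $(\xi,\tau)$ to the irreducible representations of $\Gamma$, where $\xi\in T$ and $\tau$ is an irreducible representation of $\Gamma_\xi$ on which $L$ acts by the scalar $\xi$.

Let $Y(S)\subseteq\Sing\Rep(\Gamma_S)$ consist of the simplices $t\mapsto e(\theta(t))\otimes\tau$, where $\theta\in(E^S)^{m+1}$ and $\tau$ is an irreducible representation of $\Gamma_S$ on which $L$ acts by scalars. These scalars define a map $Y(S)\to T_\bullet^S$, which we claim is a finite covering. For $x\in T_m^S$ and $t_0\in\Delta^m$ there is a unique $\theta\in E^{m+1}$ with
\begin{equation}\label{lift}
\theta(t_0)=0,\qquad x(t)=e(\theta(t))\,x(t_0),
\end{equation}
and by uniqueness it is $S$-invariant. So evaluation at $t_0$ is a bijection from the simplices of $Y(S)$ over $x$ to the irreducible representations of $\Gamma_S$ on which $L$ acts by $x(t_0)$. The latter form a finite set, and the claim follows.

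\begin{Lemma}\label{clifford} The monoid $M_m$ is freely generated by the families $\Ind_{\Gamma_x}^\Gamma y$, where $(x,y)$ runs over the $Q$-orbits of pairs with $x\in T_m$ and $y\in Y(Q_x)_m$ lying over $x$.
\end{Lemma}
\begin{Proof} We first check that these families are toral. Suppose that $L$ acts on a representation $\tau$ of $\Gamma_S$ by the scalar $e(v)$, and let $\bar v\in E^S$ be the average of the $S$-orbit of $v$. Since $v-sv\in L^*$ for $s\in S$, the difference $v-\bar v$ is rational. So $e(-\bar v)\otimes\tau$ has finite image, as required.

Next consider $[H,\theta,\sigma]$. Since $E^H=E^{HL}$, we may induce $\sigma$ to $HL$ and assume that $L\subseteq H$. By Clifford's theorem for $H$ we may also assume that $L$ acts on $\sigma$ by scalars. Then $L$ acts on $e(\theta)\otimes\sigma$ through a simplex $x\in T_m$, and $H\subseteq\Gamma_x$. By the uniqueness in (\ref{lift}), $\theta-\theta_0$ is $Q_x$-invariant. Hence
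$$\Ind_H^{\Gamma_x}(e(\theta)\otimes\sigma)=e(\theta-\theta_0)\otimes\Ind_H^{\Gamma_x}(e(\theta_0)\otimes\sigma),$$
which is a sum of simplices of $Y(Q_x)$ over $x$. This proves generation.

Finally, finitely many distinct simplices of $T_m$ take distinct values at a general point of $\Delta^m$. Applying this to the $Q$-orbits involved, we see from Clifford's theorem that finitely many distinct generators take distinct irreducible values at such a point. This proves freeness.
\end{Proof}

The proof also shows that a face of a generator over $x$ is a sum of generators over the corresponding face of $x$. So for a $Q$-invariant simplicial subset $X\subseteq T_\bullet$, the generators over simplices of $X$ span a simplicial submonoid $M[X]\subseteq M$ and a simplicial subgroup $A[X]\subseteq A$.

Choose a $Q$-invariant inner product on $E$. Take the barycentric subdivision of the Voronoi decomposition for $L^*$, and order the vertices of each simplex by the dimensions of their cells. This ordered triangulation is invariant under $L^*\rtimes Q$. Its quotient by $L^*$ is a finite $Q$-invariant simplicial subset $Z\subseteq T_\bullet$, and $|Z|\to T$ is an equivariant homeomorphism.

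\begin{Lemma}\label{excision} The inclusion $A[Z]\to A[T_\bullet]=A$ is a weak equivalence.
\end{Lemma}
\begin{Proof} The space $T^S$ is a finite disjoint union of translates of the torus $E^S/(L^*)^S$, and $T_\bullet^S$ is the corresponding union of copies of $(E^S)^{\bullet+1}/(L^*)^S$. So $|T_\bullet^S|\to T^S=|Z^S|$ is a weak equivalence, and therefore so is $Z^S\to T_\bullet^S$. Write $X^{>S}$ for the union of the $X^{S'}$ with $S'\supsetneq S$. Intersections of these subsets are again of this form, so by gluing $Z^{>S}\to T_\bullet^{>S}$ is a weak equivalence too.

Let $X_{(k)}\subseteq X$ consist of the simplices whose stabilizer has order at least $k$. By Lemma \ref{clifford}, $A[X_{(k)}]/A[X_{(k+1)}]$ is the direct sum, over conjugacy classes of subgroups $S$ of order $k$, of the $N_Q(S)/S$-coinvariants of the relative chain complex
$$C_*\big(Y(S)|_{X^S},\,Y(S)|_{X^{>S}}\big).$$
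This is a complex of free $\Z[N_Q(S)/S]$-modules. Since $Y(S)\to T_\bullet^S$ is a covering, $Z\subseteq T_\bullet$ induces a quasi-isomorphism on it, and hence on its coinvariants. The lemma follows by downward induction on $k$.
\end{Proof}

\begin{Lemma}\label{homeo} The natural map $|M[Z]|\to\Rep(\Gamma)$ is a homeomorphism.
\end{Lemma}
\begin{Proof} The map is a homomorphism of commutative monoids. Its source is generated by the points $(\Ind y,t)$, with $(x,y)$ as in Lemma \ref{clifford}, $x\in Z_m$ and $t\in\Delta^m$. If $t$ is a boundary point, we may pass to a face and decompose. If $x$ is a degeneracy of $x'$, then $Q_x=Q_{x'}$, and by unique lifting $y$ is the same degeneracy of a simplex over $x'$. By induction on $m$, the points with $x$ non-degenerate and $t$ interior already generate.

Each point of $T$ is $x(t)$ for exactly one such pair $(x,t)$, and its stabilizer is $Q_x$. By Clifford's theorem, the $Q$-orbits of these triples $(x,y,t)$ correspond bijectively to the irreducible representations of $\Gamma$. The latter freely generate $\Rep(\Gamma)$, so our map is bijective.

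The part of $M[Z]$ consisting of families of rank $n$ is the image of a finite union of finite products of the finite simplicial sets $Y(S)|_{Z^S}$. Its realization is thus compact. Since $\Hom(\Gamma,U(n))/U(n)$ is Hausdorff, the map is a homeomorphism.
\end{Proof}

\noindent{\bf Proof (of Theorem \ref{geometric}):} Suppose first that $\Gamma$ is virtually abelian. By Lemma \ref{homeo}, $M[Z]\to\Sing\Rep(\Gamma)$ is a weak equivalence, and so is its group completion $A[Z]\to\Rdef(\Gamma)=\Rva(\Gamma)$. Lemma \ref{excision} finishes this case.

For general $\Gamma$, consider the virtually abelian groups $\Gamma/[N,N]$, with $N$ normal of finite index. Every toral family factors through one of them, so $A(\Gamma)$ is the filtered union of the $A(\Gamma/[N,N])$. It remains to prove the same for $\Rva$. For this it is enough to show that, for each $n$, all virtually abelian representations of rank $n$ factor through a single $\Gamma/[N,N]$.

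By Jordan's theorem there is a number $J$ such that every finite subgroup of $U(n)$ has an abelian subgroup of index at most $J$. Let $N$ be the intersection of the finitely many subgroups of $\Gamma$ of index at most $J$. Every representation of rank $n$ with finite image is trivial on $[N,N]$. A virtually abelian representation lies in $M_0$, by Clifford's theorem and Lemma \ref{clifford} applied to its image. Approximating each $\theta$ by rational homomorphisms exhibits it as a limit of representations with finite image. So it too is trivial on $[N,N]$.

The last assertion now follows from Theorem \ref{main}. \qed

\begin{Corollary}\label{positive} Let $\Gamma$ be a finitely generated group with no non-abelian free subgroup. Then
$$R(\widehat\Gamma)^\wedge\to\Rdef(\Gamma)^\wedge\qquad\text{and}\qquad K(\widehat\Gamma)^\wedge\to\Kdef(\Gamma)^\wedge$$
are equivalences. In particular, the completed deformation $K$-theory of such a group depends only on its profinite completion.
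\end{Corollary}
\begin{Proof} A free subgroup of a quotient of $\Gamma$ lifts to $\Gamma$. So by the Tits alternative \cite{T}, the image of any representation of $\Gamma$ is virtually solvable. The identity component of its closure is a compact connected solvable Lie group, hence a torus, and the image is virtually abelian. Thus $\Rva(\Gamma)=\Rdef(\Gamma)$. Now apply Theorem \ref{geometric} and Corollary \ref{Kversion}.
\end{Proof}

\section{The case of free groups}

For a free group, the completion has homotopy classes which do not appear in the space of all representations.

\begin{Theorem}\label{negative} Suppose that the finitely generated group $\Gamma$ has a non-abelian free quotient, and let $G=\widehat\Gamma$ or $G=\Gamma_p$. Then $\pi_1R(G)^\wedge\to\pi_1\Rdef(\Gamma)^\wedge$ is not injective.
\end{Theorem}

\noindent The class comes from a representation of the finite Heisenberg group. This representation is induced from several subgroups, and so it can be deformed to the trivial one in several ways. We need a cocycle which tells these deformations apart.

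Let $F$ be free on $a$ and $b$, and put $c=aba^{-1}b^{-1}$. In this section toral families are taken with respect to pro-$p$ completions, and $A=A(F)$. Let $N$ be the kernel of $F\to(\Z/p)^2$, and let $H_0,\dots,H_p$ be the subgroups of index $p$ containing $N$. They are normal, and every proper open subgroup lies in one of them.

Call a character $\chi$ of $N$ {\em invariant} if it is fixed under conjugation by $F$. In that case $\chi(c)^p=1$, because $c^p=[a^p,b]=1$ in $F/[F,N]$. Fix a primitive $p$-th root of unity $\zeta$, and call $\chi$ {\em special} if it is invariant and $\chi(c)=\zeta$. For a representation $\tau$ of $N$, let $\mu(\tau)\in\Fp$ be the number of special characters among its irreducible summands, counted with multiplicity. For $u\in M_1(N)$, regarded as a path, put
$$d\mu(u)=\mu(u(1))-\mu(u(0)).$$
Both $\mu$ and $d\mu$ are additive and invariant under conjugation by $F$. We refer to the free generators of $M_1(N)$ as {\em atoms}. They are permuted by $F/N$.

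\begin{Lemma}\label{invariant} If the atom $u$ is fixed by $F$, then $d\mu(u)=0$.
\end{Lemma}
\begin{Proof} If $u$ has rank one, then $u(t)(c)$ is a continuously varying $p$-th root of unity, hence constant. Otherwise its rank $n$ is a positive power of $p$, by Proposition \ref{basis}. We show in this case that $\mu(u(s))=0$ for all $s$.

Realize $u$ by a continuous path of homomorphisms $u(t):N\to U(n)$. Suppose that $u(t)$ is irreducible. Choose unitary matrices which implement the conjugations by $a$ and by $b$ on $u(t)$. Since $F$ is free, they define a representation $\rho_t$ of $F$ with
$$\rho_t(g)\,u(t)(x)\,\rho_t(g)^{-1}=u(t)(gxg^{-1})\qquad(g\in F,\ x\in N).$$
By Schur's lemma $u(t)=\chi_t\otimes\rho_t|_N$ for a character $\chi_t$ of $N$, and the displayed formula shows that $\chi_t$ is invariant. Such $t$ are dense, by Proposition \ref{basis}. By compactness we conclude that $u(s)=\chi\otimes\rho|_N$ for some invariant character $\chi$ and some representation $\rho$ of $F$.

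For a $p$-th root of unity $\eta$, let $U_\eta\subseteq\rho|_N$ be the sum of the eigenspaces of the invariant characters with value $\eta$ at $c$. This subspace is $F$-stable, and the commutator $c$ acts on it by the scalar $\eta$. Taking determinants shows that $p$ divides $\dim U_\eta$ when $\eta\ne1$.

The irreducible summands of $\rho|_N$ outside the $U_\eta$ are of two kinds. Those of dimension greater than one are twists of summands of $u(s)\in M_0(N)$, so their dimensions are powers of $p$. The others are non-invariant characters, whose multiplicities are constant on $F/N$-orbits of size $p$ or $p^2$. Both kinds contribute multiples of $p$ to $n$. So $p$ divides $\dim U_1$ as well, and $\mu(u(s))=\dim U_{\zeta/\chi(c)}=0$ in $\Fp$.
\end{Proof}

For $y\in M_1(F)$, write $y|_N=\sum m_u\,u$ as a sum of atoms, and put
$$\nu(y)=\sum m_u\,d\mu(u)\in\Fp,$$
where the last sum runs over one representative of each $F$-orbit of atoms with stabilizer exactly $H_0$. This defines a homomorphism $\nu:A_1\to\Fp$.

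\begin{Lemma}\label{cocycle} The homomorphism $\nu$ vanishes on families of rank one, and for $z\in M_1(H_j)$ we have
$$\nu(\Ind_{H_j}^Fz)=\begin{cases}d\mu(z|_N)&\text{if }j=0,\\ 0&\text{if }j\neq0.\end{cases}$$
Moreover, $\nu$ vanishes on boundaries.
\end{Lemma}
\begin{Proof} A family of rank one restricts to an atom with stabilizer $F$, which gives the first statement. Write $z|_N=\sum n_uu$. The function $n_u$ is $H_j$-invariant, and the induced family has $m_u=\sum_{g\in F/H_j}n_{gu}$.

If $j\ne0$, an $F$-orbit with stabilizer $H_0$ is a single $H_j$-orbit. On it $m_u=pn_u$, so $\nu$ vanishes. If $j=0$, then $\nu(\Ind z)$ is the sum of $n_u\,d\mu(u)$ over all atoms with stabilizer $H_0$. The other atoms contribute nothing to $d\mu(z|_N)$. Indeed, those fixed by $F$ are covered by Lemma \ref{invariant}, and those not fixed by $H_0$ fall into $H_0$-orbits of $p$ equal terms. This proves the formula.

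Representations of finite $p$-groups are monomial. So $M_2(F)$ is generated by families of rank one and families induced from the $H_j$. The three faces of such a family are of the same kind. By what we have just proved, the alternating sum of $\nu$ over them is either zero termwise or is the alternating sum of $d\mu$ around a triangle, which is zero.
\end{Proof}

\begin{Lemma}\label{components} The dimension map $\pi_0A\to\Z$ is an isomorphism.
\end{Lemma}
\begin{Proof} The group $A_0$ is generated by representations $\Ind_H^F\chi$, with $H$ open and $\chi$ a character. The abelianization of $H$ is torsion free, so $\chi=e(\theta)$ for some $\theta$, and the family $[H,(0,\theta),1]$ joins $\Ind_H^F\chi$ to $\Ind_H^F1$. If $H\ne F$, then $H$ is normal of index $p$ in an open subgroup $H'$, and $\Ind_H^F1$ is a sum of representations induced from characters of $H'$. By induction on the index, each generator is equivalent to a trivial representation.
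\end{Proof}

\noindent{\bf Proof (of Theorem \ref{negative}):} We begin with $\Gamma=F$ and $G=F_p$. Let $h$ be the representation of $F$ with basis $v_i$, $i\in\Z/p$, given by $av_i=\zeta^iv_i$ and $bv_i=v_{i+1}$. It is irreducible, and $N$ acts on it by scalars, through a special character. Each $H_j$ has abelian image, so by Frobenius reciprocity $h=\Ind_{H_j}^F\psi_j$ for a character $\psi_j$. The restriction of $\psi_j$ to $N$ is special. Write $\psi_j=e(\theta_j)$, and consider
$$[H_0,(0,\theta_0),1]-[H_1,(0,\theta_1),1]\in A_1 .$$
By Lemma \ref{cocycle}, $\nu$ takes the value $1$ on this chain. Its boundary is $\Ind_{H_1}^F1-\Ind_{H_0}^F1$, a combination of characters of $F$ of total dimension zero. Each character of $F$ is joined to the trivial one by a toral family of rank one. Adding a combination of such families, we obtain a cycle $\gamma$ with $\nu(\gamma)=1$.

The determinant gives a homomorphism $\pi_1\Rdef(F)\to\pi_1\Hom(F,U(1))=\Z^2$. It is already surjective on the loops $[F,(0,\theta),1]$ with $\theta\in\Hom(F,\Z)$, so by Theorem \ref{lawson} it is an isomorphism. Subtracting one of these loops from $\gamma$, we may assume that $\gamma$ is zero in $\pi_1\Rdef(F)$. We still have $\nu(\gamma)=1$.

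The cocycle $\nu$ factors through the simplicial ring $A/p$, so $\gamma$ is non-zero in $\pi_1(A/p)$. By Lemmas \ref{components} and \ref{formal}, $A/p\simeq(A/p)^\wedge$, and so $A\to A/p$ factors through $A^\wedge$. Therefore $\gamma$ is non-zero in $\pi_1A^\wedge$, which is $\pi_1R(F_p)^\wedge$ by Theorem \ref{main}. Its image in $\pi_1\Rdef(F)^\wedge$ is zero. This settles the first case.

The projection $\widehat F\to F_p$ has a section, obtained by lifting $a$ and $b$ to a Sylow pro-$p$ subgroup. So $R(F_p)^\wedge\to R(\widehat F)^\wedge$ is split injective, and the image of $\gamma$ is a non-zero element of the kernel of $\pi_1c_F$. Finally, a group $\Gamma$ as in the theorem maps onto $F$, and the surjection splits. The comparison map for $F$ is then a retract of the one for $\Gamma$, for either completion. \qed

\medskip\noindent Together with Corollaries \ref{positive} and \ref{Kversion}, this gives the following.

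\begin{Theorem}\label{dichotomy} For a group $\Pi$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item $\Pi$ has no non-abelian free subgroup.
\item $R(\widehat\Gamma)^\wedge\to\Rdef(\Gamma)^\wedge$ is an equivalence for every finitely generated subgroup $\Gamma\subseteq\Pi$.
\item $K(\widehat\Gamma)^\wedge\to\Kdef(\Gamma)^\wedge$ is an equivalence for every finitely generated subgroup $\Gamma\subseteq\Pi$.
\end{enumerate}
\end{Theorem}

\section{Examples}

\begin{Example}{\em Let $\Gamma$ be nilpotent. Then $\widehat\Gamma=\Gamma_p\times G'$ with $G'$ of order prime to $p$, and $R(\widehat\Gamma)=R(\Gamma_p)\otimes R(G')$. After localizing at $p$, the augmentation of $R(G')$ is a localization at idempotents, namely the normalized regular representations of the finite quotients. By Lemma \ref{formal}, restriction gives $R(\widehat\Gamma)^\wedge\simeq R(\Gamma_p)^\wedge$, with inverse given by inflation. So Corollary \ref{positive} contains Lawson's theorem.}
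\end{Example}

\begin{Example}{\em Let $\Gamma$ be virtually $\Z^r$. The normalized chain complex of $A[Z]$ is finitely generated and vanishes above degree $r$. This recovers the vanishing of $\pi_i\Rdef(\Gamma)$ for $i>r$, due to Ramras \cite{R}. The ring $\pi_0\Rdef(\Gamma)$ is Noetherian. So Corollary \ref{positive} and \cite[Theorems 4.4 and 7.1]{C1} show that $\pi_iR(\widehat\Gamma)^\wedge$ is the ordinary completion of $\pi_i\Rdef(\Gamma)$ at the mod $p$ augmentation ideal. It is a finitely generated $\Z_p$-module, and is zero for $i>r$.

For instance, if $\Gamma=\Z^2\rtimes\Z/4$ with the rotation action, then $\pi_2\Rdef(\Gamma)=\Z$ by \cite{L3}. Induction followed by restriction is multiplication by $4$ on $\pi_2\Rdef(\Z^2)$. Hence restriction to $\Z^2$ is injective on $\pi_2\Rdef(\Gamma)$, and $\pi_0$ acts on this group through the dimension. We obtain $\pi_2R(\widehat\Gamma)^\wedge=\Z_p$ for every $p$. For odd $p$ the group $\Gamma_p$ is trivial, so the profinite completion in Corollary \ref{positive} cannot be replaced by the pro-$p$ completion.}
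\end{Example}

\begin{Example}\label{sl}{\em The proof of Corollary \ref{positive} uses only that all representations of $\Gamma$ have virtually abelian image. This also holds for some groups with free subgroups. For example, the unitary representations of $SL_n(\Z)$, $n\ge3$, have finite image \cite{BMS}. The quantification over subgroups in Theorem \ref{dichotomy} is therefore needed.}
\end{Example}

\begin{Example}\label{galois}{\em Theorem \ref{main} has a version for an arbitrary profinite group $G$, in which the families are formal. Put $\Gamma=G$ and $E=D=\varinjlim_N\Hom_{\mathrm{cont}}(N,\Q_p)$. Let $S_m$ be the quotient of $\Q_p^{m+1}$ by the diagonal copy of $\Z_p$, identify its torsion subgroup $\Q_p/\Z_p$ with $\mu_{p^\infty}\subseteq\mathbb C^\times$, and put
$$C_m=\mathbb C\otimes_{\Z[\mu_{p^\infty}]}\Z[S_m].$$
This is a simplicial ring. Each $C_m$ is a domain, being isomorphic to the group algebra of $\Q_p^m$. A tuple $\theta\in(E^H)^{m+1}$ defines a character $e(\theta):H\to S_m\subseteq C_m^\times$. Let $A_m$ be the ring of functions $G\to C_m$ spanned by the traces of the representations $\Ind_H^G(e(\theta)\otimes\sigma)$.

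The proof of Proposition \ref{basis} again gives $A_m\cong\bigoplus_wR(G_w)$. In place of a general point $t$ one works over an algebraic closure of the fraction field of $C_m$, where distinct irreducible representations have linearly independent traces. Section 4 now applies with $\Lambda=\Q_p$, and gives $R(G)^\wedge\simeq A^\wedge$.

Suppose in addition that $G$ is pro-$p$ and that its open subgroups have torsion free abelianizations. By Kummer theory, this holds for the maximal pro-$p$ Galois group of a field of characteristic different from $p$ which contains all $p$-power roots of unity. Every continuous character of an open subgroup then lifts to $\Q_p$, and the proof of Lemma \ref{components} gives $\pi_0A=\Z$. Applying \cite[Theorem 6.10]{C1} to $\Z\to A$, we find that $R(G)^\wedge$ is the $p$-adic completion of the complex of free abelian groups
$$R(G)\longleftarrow\bigoplus_{w\in G\backslash D}R(G_w)\longleftarrow\bigoplus_{w\in G\backslash D^2}R(G_w)\longleftarrow\cdots$$
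associated to $A$, where we have identified $W_m$ with $D^m$.}
\end{Example}

\end{document}
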